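# Global Worst-Case Bounds in Stochastic Simulation: Discretization and Minimax Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest expected output of a simulation model whose $T$ inputs are i.i.d. from an unknown distribution in a $\phi$-divergence ball. This problem is nonconvex and infinite-dimensional. We characterize the number of replications needed to find its global optimum, for every divergence, arbitrary input spaces and arbitrary bounded outputs. Let $\omega_T(\alpha)$ be the largest probability that the ball can give to an event of baseline probability $\alpha$. No procedure with fewer than $1/(3\alpha)$ replications can confine the optimum to an interval shorter than $\omega_T(\alpha)$. For any $\gamma>0$, a nonadaptive procedure attains this length, up to $2\delta$, with $\alpha^{-1-\gamma}\,\mathrm{poly}(T/\delta)$ replications. For radius $\eta$ and accuracy $\epsilon$, the complexity is $(1+\eta)^T$ up to polynomial factors for the $\chi^2$-distance. It is $\exp\{(1+o(1))T\eta/|\log(1-2\epsilon)|\}$ for the Kullback–Leibler divergence. We also give two-sided, dimension-free error bounds for randomized discretization.

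## 1. Introduction

A simulation estimate is only as reliable as its input distribution. One way to report this risk is to surround the assumed distribution $\mu$ with a neighborhood $\mathcal U$ and compute

$$Z^*=\sup_{P\in\mathcal U}Z(P),\qquad Z(P)=E[h(X_1,\dots,X_T)],\quad X_1,\dots,X_T\ \text{i.i.d. from }P.\tag{1}$$

The same $P$ generates every input, so $Z$ is a polynomial of degree $T$ in $P$, and (1) is nonconvex.

Ghosh and Lam (2019) proposed a general method for (1). They restrict $P$ to randomly drawn support points and then run a Frank–Wolfe stochastic approximation. Their analysis leaves two questions open. First, the discretized bounds are shown to cover the performance of one fixed true distribution, but not to reproduce $Z^*$. Second, convergence to the global optimum is shown only when it is the sole stationary point. A local maximum is not an upper bound, so both questions bear on whether the reported number is a worst-case bound.

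In this paper we ask how much simulation is needed to compute $Z^*$ itself. Two examples illustrate the answer.

**Example 1 (Model risk).** Take a Kullback–Leibler (KL) ball with $\eta=0.025$ and $T=500$, the values in a queueing experiment of Ghosh and Lam. A method that finds $Z^*$ within $0.05$ for every $[0,1]$-valued output needs more than $10^{51}$ replications. A global guarantee at these values must therefore use the structure of the model.

**Example 2 (Small radii).** Take a $\chi^2$ ball with $\eta=O(\log T/T)$, as arises when the radius is inversely proportional to a data size comparable to $T$. Then $\mathrm{poly}(T)\,\epsilon^{-4}$ replications, up to logarithms, give $Z^*$ within $\epsilon$. This holds whatever the input dimension or the number of local optima.

### 1.1. Our Contributions

Our main result (Section 5) gives matching upper and lower bounds on the logarithm of the number of replications, for every $\phi$-divergence ball. The complexity is essentially that of observing one rare event. It yields the exact exponential growth rate in $T$ for the KL, $\chi^2$ and Cressie–Read balls.

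The upper bound has two ingredients. The first (Section 3) shows that optimizing over sampled support points cannot overshoot $Z^*$ by much, with no continuity assumption on $h$. It settles the first question above. In particular, $T^3/\epsilon^2$ support points are sufficient for the $\chi^2$ ball and in general necessary, up to logarithms. The second ingredient (Section 4) is a procedure that assigns different ranges of the likelihood ratio to samples of different sizes.

We count evaluations of $h$. The procedure ends with an exhaustive search that needs no further simulation, and we do not claim that this search is efficient.

### 1.2. Literature Review

Three lines of work are relevant. The first is worst-case simulation analysis. Glasserman and Xu (2014) use divergence balls to measure model risk, and Lam (2016) expands (1) as the KL radius tends to zero. On a fixed finite support and under regularity conditions, Ghosh and Lam (2019) obtain a local rate of about $\epsilon^{-6}$ replications. Reddi et al. (2016) reach approximate stationarity for stochastic Frank–Wolfe at rate $\epsilon^{-4}$.

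The second concerns the linear case $T=1$, whose sample complexity is studied by Levy et al. (2020), Duchi and Namkoong (2021) and Li (2026). Our use of sorted weights follows Levy et al. For a single target distribution, Chatterjee and Diaconis (2018) show that importance sampling needs about $e^{\mathrm{KL}}$ samples. Our main theorem can be read as a counterpart for optimization over all i.i.d. targets in a ball.

The third, and technically the closest, is the subsampling of dense constraint satisfaction problems (Alon et al. 2003, Mathieu and Schudy 2008). Bender and Krauthgamer (2026) and Bei and Wu (2026) recently found the optimal sample size $\epsilon^{-2}$, for Max-Cut and for fixed arity and alphabet respectively. He (2026) shows that $\epsilon^{-4}$ nonadaptive queries are optimal for Max-Cut. These results correspond to fixed $T$ and bounded likelihood ratios, and they anticipate the exponents 2 and 4 below. What is new here is the treatment of unbounded likelihood ratios and growing horizons, and the resulting complexity characterization.

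Lemma 1 is a form of the multidirectional mean value inequality of Clarke and Ledyaev (1994), and its proof resembles the greedy argument of Mathieu and Schudy. Lemma 2 uses Maurey's empirical method with chaining, as in Rudelson and Vershynin (2008).

## 2. Formulation and Assumptions

Let $\mu$ be a probability measure on a standard Borel space $\mathcal X$, and let $h:\mathcal X^T\to[0,1]$ be Borel. We write $\nu g=\int g\,d\nu$, and $C,c$ denote positive absolute constants. Let $\phi:[0,\infty)\to[0,\infty]$ be convex and lower semicontinuous with $\phi(1)=0$. For $\eta>0$ set

$$\mathcal U=\{f\mu:\ f\ge0,\ \mu f=1,\ \mu\phi(f)\le\eta\}.$$

The minimization counterpart of (1) is obtained by replacing $h$ with $1-h$. Our examples are:

1. KL: $\phi(x)=x\log x-x+1$.
2. $\chi^2$: $\phi(x)=(x-1)^2$.
3. Cressie–Read of order $\theta>1$: $\phi(x)=(x^\theta-\theta x+\theta-1)/(\theta(\theta-1))$.

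A *replication* evaluates $h$ at one point of $\mathcal X^T$, which may be chosen adaptively and at random. Let $R^*(\epsilon)$ be the smallest budget with which, for every $(\mathcal X,\mu)$, some procedure estimates $Z^*$ within $\epsilon$ with probability at least $2/3$ for every $h$. Our upper bounds access $\mu$ only by sampling. They also hold if a replication returns an independent $[0,1]$-valued variable with mean $h(x)$, which allows for further inputs with known distributions.

Let $\mathcal W$ be the set of nonincreasing probability densities $w$ on $(0,1]$ with $\int\phi(w)\le\eta$. We call these *profiles*. The decreasing rearrangement of any feasible $f$ is a profile. With $|A|$ denoting Lebesgue measure, define

$$\omega_T(\alpha)=\sup\Big\{\int_A\prod_{t=1}^Tw(u_t)\,du:\ w\in\mathcal W,\ A\subset(0,1]^T,\ |A|\le\alpha\Big\},$$

$$\Omega(z)=\sup_{w\in\mathcal W}\int_0^1w(u)\min\{1,\sqrt{z/u}\}\,du.$$

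Neither function depends on $\mathcal X$, $\mu$ or $h$.

## 3. Performance Guarantees of Discretization

### 3.1. Randomized Discretization

Draw $X_1,\dots,X_n$ i.i.d. from $\mu$. Let $\hat Z^*$ be the maximum of $Z(\sum_jp_j\delta_{X_j})$ over probability vectors $p$ with $n^{-1}\sum_j\phi(np_j)\le\eta$. This is the scheme of Ghosh and Lam with the baseline as the generating distribution.

**Theorem 1.** *For every $n\ge3$,*

$$E|\hat Z^*-Z^*|\le C\,T\,\Omega\big(T\log^4n/n\big).$$

All proofs are in the Appendix. We make three remarks.

1. For nonatomic $\mu$, discrete distributions lie outside $\mathcal U$, and the sampled problem can exploit features of its sample. The main content of the theorem is the bound on this overshoot.

2. For $\chi^2$, the Cauchy–Schwarz inequality gives $\Omega(z)^2\le(1+\eta)z(1+\log(1/z))$ for $z\le1$. Hence
$$E|\hat Z^*-Z^*|\le C\sqrt{1+\eta}\;T^{3/2}n^{-1/2}\log^{5/2}n.\tag{2}$$
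For Cressie–Read with $\theta<2$, Hölder's inequality gives $\Omega(z)=O(z^{1-1/\theta})$. For KL, the entropy inequality gives $\Omega(z)=O(1/\log(1/z))$.

3. These rates in $n$ are sharp, exactly for KL and up to logarithms otherwise. Let $\mu$ be uniform on $(0,1]$ and $h=1\{x_1\le1/n\}$. Then $Z^*=\omega_1(1/n)$, whereas $\hat Z^*=0$ with probability at least $1/4$. In the three cases, $\omega_1(1/n)$ has order $n^{-1/2}$, $n^{-(1-1/\theta)}$ and $1/\log n$.

The power of $T$ in (2) is also sharp.

**Proposition 1.** *Consider the $\chi^2$ ball with $\eta=3$. If $C\log n\le T\le n^{1/3}$, there are $\mu$ and $h$ with $E|\hat Z^*-Z^*|\ge cT^{3/2}/\sqrt{n\log n}$.*

### 3.2. Layered Discretization

For KL, the sample must be exponentially large in order to reach rare regions. Such a sample has too many free weights for all of them to be evaluated cheaply. We therefore use large samples only for large values of the likelihood ratio.

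Fix thresholds $0=b_0<b_1<\dots<b_K\le\infty$ and sizes $n_1,\dots,n_K$, with $N=\sum_\ell n_\ell\ge3$. Draw $X_{\ell j}$, for $j\le n_\ell$, i.i.d. from $\mu$. The $\ell$th *layer* of a function $w\ge0$ is $w_\ell=\min(w,b_\ell)-\min(w,b_{\ell-1})$. For a profile $w$, set

$$p_{\ell k}(w)=\int_{(k-1)/n_\ell}^{k/n_\ell}w_\ell(u)\,du,\qquad k=1,\dots,n_\ell.$$

A *candidate* is a vector $p$ obtained from some $(p_{\ell k}(w))$ by permuting the entries within each layer. Its total mass is at most one. For a tuple $I=(I_1,\dots,I_T)$ of indices $(\ell,j)$, write $X_I=(X_{I_1},\dots,X_{I_T})$ and $p_I=\prod_tp_{I_t}$. Set $Z(p)=\sum_Ih(X_I)p_I$.

Define $\Omega_\ell$ like $\Omega$, with $w_\ell$ in place of $w$. When $K=1$ and $b_1=\infty$, Jensen's inequality shows that the candidates are exactly the feasible vectors of Section 3.1.

**Proposition 2.** *With the supremum taken over all candidates,*

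$$E\big(\sup_pZ(p)-Z^*\big)_+\le CT\sum_\ell\Omega_\ell(T\log^4N/n_\ell).$$

**Proposition 3.** *For each $f\mu\in\mathcal U$ there is a sample-dependent candidate $\hat p$ with the following property. Put $\bar p_{\ell j}=\min\{\hat p_{\ell j},f_\ell(X_{\ell j})/n_\ell\}$. Then for every Borel $h':\mathcal X^T\to[0,1]$,*

$$E\sum_Ih'(X_I)\bar p_I\ \ge\ \int h'(x)\prod_t\min\{f(x_t),b_K\}\,\mu^T(dx)-2T\sum_\ell\Omega_\ell(T/n_\ell).$$

## 4. Layered Importance Sampling

The procedure evaluates all candidates on one common set of replications, using truncated likelihood ratios. Given $\alpha\in(0,1/e]$ and $\delta\in(0,1/3]$, put

$$\Lambda=\log(1/\alpha),\qquad\mathcal L=\log(T\Lambda/\delta).$$

With $C_0$ a sufficiently large absolute constant, define

$$B=T\lceil e^{\sqrt{\Lambda\mathcal L}}\rceil,\qquad K=\min\{k:B^k\ge3T/\alpha\},\qquad n=\lceil(T\Lambda/\delta)^{C_0}\rceil,$$

$$k_0=\Big\lceil\frac{\log(3/\alpha)}{\log(B/T)}\Big\rceil,\qquad M=\frac6\alpha(2TK)^{k_0-1},\qquad s=KnB.$$

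For $\ell=1,\dots,K$, use $b_\ell=B^\ell$ and $n_\ell=nB^\ell$. Let $\pi_\ell=1/(2TK)$ for $\ell\ge2$, and $\pi_1=1-\sum_{\ell\ge2}\pi_\ell$. Let $\mathcal S$ be the finite set of vectors obtained by rounding the entries of candidates down to multiples of $\delta/(4Ts)$.

**Algorithm 1.**

1. Draw the points $X_{\ell j}$.
2. Draw $R=\lceil48M\delta^{-2}\log(20|\mathcal S|)\rceil$ independent tuples $I^1,\dots,I^R$. Each has i.i.d. entries, equal to $(\ell,j)$ with probability $q_{\ell j}=\pi_\ell/n_\ell$.
3. Evaluate $h(X_{I^r})$ for $r=1,\dots,R$.
4. With $q_I=\prod_tq_{I_t}$, return
$$\tilde Z=\max_{p\in\mathcal S}\frac1R\sum_{r=1}^Rh(X_{I^r})\min\{p_{I^r}/q_{I^r},M\}.$$

## 5. Theoretical Guarantees on Simulation Effort

Our main result is the following.

**Theorem 2.** *Let $\phi$, $\eta$ and $T$ be arbitrary.*

1. *If $\alpha\in(0,1]$ and $\omega_T(\alpha)>2\epsilon$, then $R^*(\epsilon)\ge1/(3\alpha)$. This holds already for $\mu$ uniform on $(0,1]$.*
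2. *For every $\mu$ and $h$, Algorithm 1 satisfies, with probability at least $4/5$,*
$$Z^*-\omega_T(\alpha)-\delta\le\tilde Z\le Z^*+\delta.$$
*Its number of replications satisfies*
$$\log R\le\Lambda+C\sqrt{\Lambda\mathcal L}+C\mathcal L.\tag{3}$$
*In particular, (3) bounds $\log R^*(\epsilon)$ whenever $\omega_T(\alpha)\le2\epsilon-2\delta$.*

The two parts share the threshold $2\epsilon$ and the leading term $\log(1/\alpha)$. For any $\gamma\in(0,1)$, (3) gives $R\le\alpha^{-1-\gamma}(T/\delta)^{C_\gamma}$, where $C_\gamma$ depends only on $\gamma$. At this resolution, neither adaptivity nor the nonconvexity of (1) affects the simulation effort.

**Corollary 1.**

1. *For the $\chi^2$ ball and $\epsilon<1/2$,*
$$\tfrac13(1+\eta)^T\le R^*(\epsilon)\le C(1+\eta)^{T+1}T^3\epsilon^{-4}\log^6\big((2+\eta)T/\epsilon\big).$$
2. *Suppose $\phi(x)/(x\log x)\to\infty$, and fix $\eta$ and $\epsilon<1/2$. Then*
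$$\lim_{T\to\infty}T^{-1}\log R^*(\epsilon)=\kappa:=\sup_{w\in\mathcal W}\int w\log w.$$
*For Cressie–Read, $\kappa=(\theta-1)^{-1}\log(1+\theta(\theta-1)\eta)$.*
3. *For the KL ball and $\epsilon\le1/4$, put $\lambda=-\log(1-2\epsilon)$. Then*
$$T\eta/\lambda-\log3\le\log R^*(\epsilon)\le C\big(T\eta/\epsilon+\log(T/\epsilon)\big).$$
*For fixed $\eta$ and fixed $\epsilon\le0.19$, we have $\lim_{T\to\infty}T^{-1}\log R^*(\epsilon)=\eta/\lambda$.*

These results have three implications for the choice of uncertainty set.

1. For $\chi^2$ and fixed $\epsilon$, the effort is polynomial in $T$ exactly when $T\log(1+\eta)=O(\log T)$. For KL, it is polynomial in $T/\epsilon$ exactly when $T\eta=O(\epsilon\log(T/\epsilon))$.
2. In part 2 the growth rate does not depend on the accuracy, whereas for KL it does. A KL ball lets a single input carry a log-likelihood ratio of order $T$.
3. If $\phi$ grows only linearly, as for the Hellinger distance, then $\omega_T(0+)>0$. No finite budget then gives accuracy below $\omega_T(0+)/2$.

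## 6. Conclusion

The simulation effort needed for a global worst-case bound is governed by how much probability the uncertainty set can place on a rare event. We have treated one uncertain input distribution, which may be multivariate. Open directions include the exact polynomial factors in Theorem 2, dependent inputs, and classes of models for which the final search can be done efficiently.

## Appendix. Technical Proofs

Symmetrizing $h$ does not change $Z$, so in Lemmas 1 and 2 and Proposition 2 we take $h$ symmetric. For a probability measure $\nu$, put $g_\nu(x)=\int h(x,y)\,\nu^{T-1}(dy)\in[0,1]$.

**Lemma 1.** *Let $P$ be a probability measure and $\mathcal B$ a nonempty convex set of probability measures. Then*

$$Z(P)-\sup_{\mathcal B}Z\le T\sup_{\nu\in\mathrm{conv}(\{P\}\cup\mathcal B)}\Big[Pg_\nu-\sup_{Q\in\mathcal B}Qg_\nu\Big].$$

*Proof.* Call the supremum on the right $\Delta$, and fix an integer $J$. Start from $\nu_0=P$. Choose $Q_j\in\mathcal B$ maximizing $Qg_{\nu_j}$ to within $1/J$, and set $\nu_{j+1}=\nu_j+(Q_j-P)/J$. Then

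$$\nu_j=(1-j/J)P+J^{-1}\sum_{i<j}Q_i,$$

so each $\nu_j$ with $j\le J$ lies in the convex hull, and $\nu_J\in\mathcal B$. In the direction $Q_j-P$, the first derivative of $Z$ at $\nu_j$ is $T(Q_j-P)g_{\nu_j}$. The second derivative along the step is at most $4T^2$ in absolute value. Hence

$$Z(\nu_{j+1})\ge Z(\nu_j)-\frac TJ\Big(\Delta+\frac1J\Big)-\frac{2T^2}{J^2}.$$

Sum over $j<J$ and let $J\to\infty$. ∎

Write $S_k(g;x)$ for the sum of the $k$ largest values among $g(x_1),\dots,g(x_n)$.

**Lemma 2.** *Fix a probability measure $\bar\nu$ and pairs $(x_j,x_j')$, $j\le n$, where $n\le N$ and $N\ge3$. Swap the members of each pair independently with probability $1/2$. There is a random variable $\Gamma\ge0$ with $E\Gamma\le C\sqrt T\log^2N$ such that, after the swaps,*

$$S_k(g_\nu;x)-S_k(g_\nu;x')\le\Gamma\sqrt k$$

*for all $k\le n$ and all probability measures $\nu\le4N\bar\nu$.*

*Proof.* *Step 1: covering.* Distances are taken in the maximum norm over the $2n$ points. For $\gamma\in(0,1]$, let $d=\lceil2\gamma^{-2}\log(8N)\rceil$. Let $E_\nu$ be the set of $(y_1,\dots,y_d)$ for which $d^{-1}\sum_ih(\cdot,y_i)$ is at distance less than $\gamma/2$ from $g_\nu$.

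By Hoeffding's inequality, $E_\nu$ has probability at least $1/2$ under $\nu^{(T-1)d}$. It therefore has probability at least $\frac12(4N)^{-(T-1)d}$ under $\bar\nu^{(T-1)d}$. Functions at distance at least $\gamma$ have disjoint sets $E_\nu$, which bounds the size of any $\gamma$-separated family. Discretizing $a$ as well, we find that $\{g_\nu-a:a\in[0,1]\}$ has a $\gamma$-net of log-cardinality at most $CT\gamma^{-2}\log^2N$. The net does not depend on the swaps.

*Step 2: chaining.* Let $\gamma_i=2^{-i}$ for $0\le i\le J=\lceil\log_2N\rceil$. Given $v=g_\nu-a$, let $v_i$ be its approximant in the $\gamma_i$-net. Put

$$u=v_+,\qquad u_i=(v_i-\gamma_i)_+,\qquad u_{-1}=0.$$

Then $0\le u_i\le u\le u_i+2\gamma_i$. If $u$ is positive at $m_u$ of the $2n$ points, then $\|u_i-u_{i-1}\|_2\le4\gamma_i\sqrt{m_u}$, with the Euclidean norm taken over those $2n$ points.

Let $A(u)=\sum_j[u(x_j)-u(x_j')]$ after the swaps. For a fixed nonzero $\psi$, the ratio $A(\psi)/\|\psi\|_2$ is sub-Gaussian with variance proxy 2. Let $\xi_i$ be its largest absolute value over all possible nonzero increments $\psi=u_i-u_{i-1}$. By Step 1, $E\xi_i\le C2^i\sqrt T\log N$. Also $|A(u-u_J)|\le2m_u/N\le2\sqrt{m_u}$. Thus

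$$|A(u)|\le\Gamma_0\sqrt{m_u},\qquad\Gamma_0=2+4\sum_{i=0}^J\gamma_i\xi_i,\qquad E\Gamma_0\le C\sqrt T\log^2N.$$

*Step 3: order statistics.* Fix $g=g_\nu$. Let $m(a)=\#\{j:g(x_j)>a\}$, and define $m'(a)$ likewise from $x'$. Step 2 says that

$$\Big|\int_a^1(m-m')\Big|\le\Gamma_0\sqrt{m(a)+m'(a)}\qquad\text{for all }a\in[0,1].\tag{4}$$

We must bound

$$S_k(g;x)-S_k(g;x')=\int_0^1[\min(m,k)-\min(m',k)].$$

Let $a_*=\inf\{a\ge0:m'(a)\le k\}$. The integrand is nonpositive below $a_*$. For $i\ge0$, let $a_i=\inf\{a\ge a_*:m(a)+m'(a)\le4^{i+1}k\}$. This sequence is nonincreasing and eventually equals $a_*$.

By (4) and right-continuity, the interval $[a_0,1]$ contributes at most $2\Gamma_0\sqrt k$. On $[a_i,a_{i-1})$, for $i\ge1$, we have $m+m'>4^ik$ and $m'\le k$, so $m-m'\ge4^ik/2$. Applying (4) at both endpoints gives

$$(a_{i-1}-a_i)\,4^ik/2\le3\cdot2^i\,\Gamma_0\sqrt k.$$

This interval therefore contributes at most $k(a_{i-1}-a_i)\le6\cdot2^{-i}\Gamma_0\sqrt k$. Summing over $i$ shows that $\Gamma=8\Gamma_0$ works. ∎

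**Proof of Proposition 2.** Adjoin a point $\partial$ to $\mathcal X$, and set $h=0$ whenever an argument equals $\partial$. Complete every sub-probability measure by putting its missing mass at $\partial$.

Let $\mathcal B$ consist of the completed measures $f\mu$ with $0\le f\le\min(N,f')$ for some $f'\mu\in\mathcal U$. This set is convex, and $Z\le Z^*$ on it because $h\ge0$.

*Step 1: an independent sample gives a feasible distribution.* Let $X'$ be an independent copy of the sample, and let $E'$ denote expectation over $X'$. Fix a profile $w$ and a function $g:\mathcal X\to[0,1]$, with $g(\partial)=0$. Define

$$\rho_\ell(w,g;X)=\sum_kp_{\ell k}(w)\,g_{\ell,(k)},$$

where $g_{\ell,(k)}$ is the $k$th largest of the values $g(X_{\ell j})$. We claim that

$$\sup_{Q\in\mathcal B}Qg\ge E'\sum_\ell\rho_\ell(w,g;X').\tag{5}$$

Assign the weights $p_{\ell k}(w)$ to the points $X'_{\ell j}$ in decreasing order of $g$, and let $Q_\ell$ be the expectation of the resulting measure. Then $Q_\ell\le n_\ell\mu$ and $Q_\ell g=E'\rho_\ell(w,g;X')$.

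A set $F$ containing $m$ of these points receives mass at most $\int_0^{m/n_\ell}w_\ell$. This bound is concave in $m$, so Jensen's inequality gives $Q_\ell(F)\le\int_0^{\mu(F)}w_\ell$.

Let $f'$ be the density of $\sum_\ell Q_\ell$ plus the constant $\int(w-b_K)_+$. Then $\mu f'=1$, and $\int_Ff'\,d\mu\le\int_0^{\mu(F)}w$ for every $F$. Taking $F=\{f'>a\}$ gives $\mu(f'-a)_+\le\int(w-a)_+$ for all $a$. So $f'$ is dominated by $w$ in convex order, and $\mu\phi(f')\le\eta$. Hence $\sum_\ell Q_\ell\in\mathcal B$, which proves (5).

*Step 2: symmetrization.* Let $\mathcal N$ be the set of probability measures formed from atoms on $X$, $X'$ and $\partial$, together with a part $f\mu$ with $f\le N$. Every member is at most $4N\bar\nu$, where $\bar\nu$ is the normalization of

$$\sum_{\ell,j}(\delta_{X_{\ell j}}+\delta_{X'_{\ell j}})+N\mu+\delta_\partial.$$

Both $\mathcal N$ and $\bar\nu$ are invariant under the swaps $X_{\ell j}\leftrightarrow X'_{\ell j}$. Put

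$$D_\ell=\sup_{w\in\mathcal W,\ \nu\in\mathcal N}\big[\rho_\ell(w,g_\nu;X)-\rho_\ell(w,g_\nu;X')\big]_+.$$

This is measurable, since the expression is continuous in $w$, the atom masses and $f$, which range over separable spaces.

A candidate with profile $w$ integrates $g$ to at most $\sum_\ell\rho_\ell(w,g;X)$. The convex hull of that candidate and $\mathcal B$ lies in $\mathcal N$ for every $X'$. Lemma 1 and (5) therefore give

$$\big(\sup_pZ(p)-Z^*\big)_+\le T\,E'\sum_\ell D_\ell.$$

*Step 3: bounding $D_\ell$.* Random swaps preserve the law of $(X,X')$, so we may apply Lemma 2 to layer $\ell$. Put $e(k)=\min(k,\Gamma\sqrt k)$, which bounds the difference of the sums $S_k$. The weights $p_{\ell k}$ are nonincreasing in $k$. With $p_{\ell,n_\ell+1}=0$, summation by parts gives

$$\rho_\ell(w,g_\nu;X)-\rho_\ell(w,g_\nu;X')\le\sum_k(p_{\ell k}-p_{\ell,k+1})e(k)\le\sum_kp_{\ell k}\min(1,\Gamma/\sqrt k).$$

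The last step uses $e(k)-e(k-1)\le e(k)/k$. It follows that

$$D_\ell\le\Big(1+\frac{\Gamma}{\sqrt T\log^2N}\Big)\,\Omega_\ell(T\log^4N/n_\ell).$$

Taking expectations completes the proof. ∎

**Proof of Proposition 3.** Let $w$ be the profile of $f$. In each layer, give weight $p_{\ell k}(w)$ to the point with the $k$th largest value of $f$. This defines $\hat p$.

Let $G(a)=\mu(f_\ell>a)$. Let $\hat G$ be its empirical counterpart in layer $\ell$, and let $\hat w_\ell$ be the corresponding decreasing quantile function. Then

$$\sum_j(\hat p_{\ell j}-\bar p_{\ell j})\le\int_0^1(w_\ell-\hat w_\ell)_+\,du=\int_0^\infty(G-\hat G)_+\,da.$$

We have $E(G-\hat G)_+\le\min(G,\sqrt{G/n_\ell})$. By Fubini's theorem, the expectation of the right side is at most

$$\int_0^1w_\ell(u)\min\{1,(n_\ell u)^{-1/2}\}\,du\le\Omega_\ell(1/n_\ell).$$

Since $p_{\ell k}\le1/k$, the tuples with a repeated index have total $\hat p$-weight at most

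$$T\sum_{\ell,k}p_{\ell k}\min(1,Tp_{\ell k})\le T\sum_\ell\Omega_\ell(T/n_\ell).$$

Now let $\Xi=E\sum_I\bar p_I\delta_{X_I}$, with the sum restricted to tuples of distinct indices. By independence and $\bar p_{\ell j}\le f_\ell(X_{\ell j})/n_\ell$, we have

$$\Xi\le(\min(f,b_K)\mu)^T.$$

The measure on the right has total mass $\sum_I\hat p_I$. By the two estimates above, the mass of $\Xi$ falls short of this by at most $2T\sum_\ell\Omega_\ell(T/n_\ell)$. Integrating $h'$ gives the claim. ∎

**Proof of Theorem 1.** Take $K=1$ and $b_1=\infty$. Proposition 2 bounds $E(\hat Z^*-Z^*)_+$. Proposition 3 with $h'=h$ gives $E\hat Z^*\ge Z^*-2T\Omega(T/n)$. Combine these using $|y|=2y_+-y$. ∎

**Proof of Proposition 1.** Put

$$k=\lfloor T/2\rfloor,\qquad\beta=k^{-2},\qquad L=\lfloor k/(16\log n)\rfloor,\qquad\tau=\sqrt{L/(n\beta)}.$$

Then $\tau\le1$, $\tau$ has order $T^{3/2}/\sqrt{n\log n}$, and $L$ exceeds a large constant.

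Under $\mu$, an input $(j,b,z)$ has independent coordinates. The first two are uniform on $\{1,\dots,L\}$ and $\{0,1\}$, and $z$ is Bernoulli$(\beta)$. For $v\in\{0,1\}^L$, let $H_v=\{b=v_j\}$.

The function $h$ reads $v$ from its first $k$ inputs: $v_j$ is the $b$-coordinate of the first input with index $j$, or zero if there is none. It returns one if the next $k$ inputs all lie in $H_v$ and at least one of them has $z=1$. Otherwise it returns zero.

*The true value.* Let $G(y)=1-(1-y)^k$ and $y_0=\beta+\sqrt{\beta(1-\beta)}$. For a feasible $P$ and any $v$, put $a=P(H_v)$ and $y=P(z=1\mid H_v)$. The constraint $\mu f^2\le4$ and the Cauchy–Schwarz inequality give

$$2a^2\Big[\frac{y^2}\beta+\frac{(1-y)^2}{1-\beta}\Big]\le4.\tag{6}$$

Hence $y\le\beta+\sqrt{\beta(1-\beta)(2a^{-2}-1)}\le y_0a^{-2}$. Since $G$ is increasing and concave with $G(0)=0$, we get $a^kG(y)\le G(y_0)$. Thus $Z^*\le G(y_0)$. Note that (6) is an equality at $a=1$, $y=y_0$.

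*The sampled value.* Let $D_j$ be the difference between the sample counts of $(j,1,1)$ and $(j,0,1)$, and choose $v_j$ to favor the larger count. We have $ED_j^2=\tau^{-2}$ and $ED_j^4\le4\tau^{-4}$, so Hölder's inequality gives $E|D_j|\ge1/(2\tau)$. By the Paley–Zygmund inequality, $\sum_j|D_j|\ge L/(4\tau)=n\beta\tau/4$ with probability at least $1/16$.

Let $r_1$ and $r_0$ count the sample points in $H_v$ with $z=1$ and $z=0$. Then $2r_1$ equals $\sum_j|D_j|$ plus the number of points with $z=1$. Also, $v$ depends only on the points with $z=1$. By Chebyshev's and Chernoff's inequalities, the following hold together with probability at least $1/32$:

- $r_1\ge\frac12n\beta(1+\tau/8)$;
- $r_0\ge\frac12n(1-\beta)(1-C/\sqrt n)$;
- each value $(j,b,0)$ occurs at least $n/(4L)$ times.

On this event, spread mass $y=y_0(1+\tau/64)$ evenly over the $r_1$ points and mass $1-y$ evenly over the $r_0$ points. Compare $ny^2/r_1+n(1-y)^2/r_0$ with the equality case of (6). The first term is smaller by at least $c\tau$, and the second is larger by at most $C/\sqrt n$. Since $\tau\sqrt n=k\sqrt L$ is large, these weights are feasible.

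Each value $(j,v_j,0)$ receives mass at least $1/(8L)$. So $h$ reads $v$ correctly except with probability at most $Le^{-k/(8L)}\le1/n$. Finally, $y_0\ge1/k$ and $G'\ge ck$ on $[0,3/k]$. Hence

$$\hat Z^*\ge G(y)-1/n\ge G(y_0)+c\tau.\qquad∎$$

**Proof of Theorem 2, part 1.** Choose a profile $w$ and a set $A$ with $|A|\le\alpha$ and $\int_A\prod_tw(u_t)\,du>2\epsilon$. Split $(0,1]$ into $J$ equal cells, and let $w^J$ be the cellwise average of $w$. It is feasible by Jensen's inequality and converges to $w$ in $L^1$.

Choose unions $A_J$ of products of $T$ distinct cells with $|A_J\triangle A|\to0$. For large $J$, we have $\int_{A_J}\prod_tw^J(u_t)\,du>2\epsilon$. For a permutation $\sigma$ of the cells, define

$$h_\sigma(x)=1\{(\sigma x_1,\dots,\sigma x_T)\in A_J\}.$$

The density $w^J\circ\sigma$ shows that $Z^*>2\epsilon$ for $h_\sigma$. For uniformly random $\sigma$ and any fixed $x$, the probability that $h_\sigma(x)=1$ is at most

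$$\alpha_J=\frac{|A_J|\,J^T}{J(J-1)\cdots(J-T+1)},\qquad\limsup_J\alpha_J\le\alpha.$$

Run a procedure with budget $R$ on $h\equiv0$ and on $h_\sigma$, using the same internal randomness. The two runs agree unless $h_\sigma=1$ at a query of the first run, which has probability at most $R\alpha_J$. A correct procedure outputs at most $\epsilon$ with probability at least $2/3$ in the first run, and at most $1/3$ in the second. Therefore $R\alpha_J\ge1/3$. Let $J\to\infty$. ∎

**Proof of Theorem 2, part 2.** For a nonnegative vector $p$ of mass at most one, put

$$Z_M(p)=\sum_Ih(X_I)\min\{p_I,Mq_I\}.$$

This is the conditional mean of the average in Algorithm 1. It is nondecreasing in $p$, is $T$-Lipschitz in $\ell_1$, and is at most $Z(p)$. Let $V$ be its supremum over candidates.

*Step 1: discretization errors.* Since $w_\ell\le b_\ell$ and $\int w_\ell\le1$,

$$\Omega_\ell(z)\le b_\ell\int_0^{1/b_\ell}\sqrt{z/u}\,du=2\sqrt{b_\ell z}.$$

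Moreover $K\le3\Lambda$ and $\log N\le C(C_0\mathcal L+\Lambda)$. The error terms in Propositions 2 and 3 are thus at most $CT^{3/2}K\log^2N/\sqrt n$. This is at most $\delta/4$ when $C_0$ is large. In particular, $EV\le Z^*+\delta/4$.

*Step 2: truncation loses at most $\omega_T(\alpha)$.* Fix $P=f\mu\in\mathcal U$. Let $A\subset\mathcal X^T$ be the union of the three events

$$\Big\{\max_tf(x_t)>B^K\Big\},\qquad\Big\{\prod_tf(x_t)>3/\alpha\Big\},\qquad\big\{\#\{t:f(x_t)>B\}\ge k_0\big\}.$$

By Markov's inequality, their $\mu^T$-probabilities are at most $T/B^K$, $\alpha/3$ and $(T/B)^{k_0}$. Each of these is at most $\alpha/3$. Since $A$ is determined by the values $f(x_t)$, passing to the profile of $f$ gives $P^T(A)\le\omega_T(\alpha)$.

Take $\hat p$ and $\bar p$ from Proposition 3. Suppose $\bar p_I>0$ and $X_I\notin A$, and let $\ell_t$ be the layer of $I_t$. If $\ell_t\ge2$, then $f(X_{I_t})>B$, so this occurs for at most $k_0-1$ positions. Using $\pi_1^{-T}\le2$, we obtain

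$$\frac{\bar p_I}{q_I}\le\prod_t\frac{f(X_{I_t})}{\pi_{\ell_t}}\le\frac3\alpha\cdot2\,(2TK)^{k_0-1}=M.$$

Consequently, with $h'=h1_{A^c}$,

$$V\ge Z_M(\hat p)\ge Z_M(\bar p)\ge\sum_Ih'(X_I)\bar p_I.$$

Off $A$, every $f(x_t)$ is at most $b_K$. Proposition 3 therefore gives $EV\ge Z(P)-\omega_T(\alpha)-\delta/4$. Taking the supremum over $P$,

$$Z^*-\omega_T(\alpha)-\delta/4\le EV\le Z^*+\delta/4.\tag{7}$$

*Step 3: concentration.* The set of candidates does not depend on the sample, and all their entries are at most $b_\ell/n_\ell=1/n$. Let $p^*$ attain $V$ on the closure of this set. Resampling $X_{\ell j}$ lowers $V$ by at most $Tp^*_{\ell j}$. The Efron–Stein inequality gives

$$\mathrm{Var}\,V\le T^2E\sum_{\ell,j}(p^*_{\ell j})^2\le T^2/n.$$

Hence $|V-EV|\le\delta/4$ with probability at least $9/10$.

*Step 4: simulation error.* For $\ell\ge2$, the layer $w_\ell$ vanishes outside an initial interval of length $B^{1-\ell}$. A candidate thus has at most $nB$ nonzero entries in each layer, and at most $s$ in total. It follows that

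$$V-\delta/4\le\max_{p\in\mathcal S}Z_M(p)\le V,\qquad|\mathcal S|\le\big(N(1+4Ts/\delta)\big)^s.$$

Given the sample, the summands in Algorithm 1 lie in $[0,M]$ and have mean at most one, hence variance at most $M$. By Bernstein's inequality, each average is within $\delta/4$ of its mean except with probability $2e^{-R\delta^2/(48M)}\le1/(10|\mathcal S|)$. A union bound, Step 3 and (7) now give the stated interval with probability at least $4/5$.

*Step 5: the budget.* We have $k_0-1\le3\sqrt{\Lambda/\mathcal L}$ and $\log(2TK)\le2\mathcal L$. Therefore

$$\log M\le\Lambda+C\sqrt{\Lambda\mathcal L},\qquad\log\log(20|\mathcal S|)\le\sqrt{\Lambda\mathcal L}+C\mathcal L,$$

which proves (3). The final assertion follows by reporting $\tilde Z+\omega_T(\alpha)/2$. ∎

**Proof of Corollary 1.** *Part 1.* The profile equal to $1+\eta$ on $(0,(1+\eta)^{-1}]$ shows that $\omega_T((1+\eta)^{-T})=1$. This gives the lower bound.

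For the upper bound, use the discretization of Section 3.1. By (2), a size

$$n\le C(1+\eta)T^3\epsilon^{-2}\log^5((2+\eta)T/\epsilon)$$

gives $|\hat Z^*-Z^*|\le\epsilon/4$ with probability at least $9/10$. Draw the tuples uniformly. The ratio $p_I/q_I$ then has second moment at most $D=(1+\eta)^T$, so truncating it at $4D/\epsilon$ introduces a bias of at most $\epsilon/4$.

Maximize the truncated average over an $\epsilon/(4T)$-net of the feasible vectors in $\ell_1$. Such a net has at most $(9T/\epsilon)^n$ elements and loses at most $\epsilon/4$. By Bernstein's inequality, $CD\epsilon^{-2}n\log(9T/\epsilon)$ replications make all these averages accurate to $\epsilon/4$ with probability at least $9/10$.

*Part 2.* For a profile $w$, let $Y_t=\log w(U_t)$, where the $U_t$ are i.i.d. with density $w$. For every set $A$ and every real $y$,

$$\int_A\prod_tw(u_t)\,du\le\Pr\Big(\sum_tY_t>y\Big)+e^y|A|.\tag{8}$$

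The growth condition on $\phi$ makes the positive part of $Y_1$ uniformly integrable over $\mathcal W$. Its negative part has second moment at most one. The weak law of large numbers thus holds uniformly over $\mathcal W$, and (8) gives $\omega_T(e^{-T(\kappa+\gamma)})\to0$ for every $\gamma>0$.

Conversely, for $0<\gamma<\kappa$, choose $w$ with $EY_1>\kappa-\gamma$. The set $\{\sum_t\log w(u_t)\ge T(\kappa-\gamma)\}$ shows that $\omega_T(e^{-T(\kappa-\gamma)})\to1$. Theorem 2 now gives the limit.

For Cressie–Read, the constraint reads $\int w^\theta\le1+\theta(\theta-1)\eta$. Jensen's inequality gives $\int w\log w\le(\theta-1)^{-1}\log\int w^\theta$, with equality for uniform densities on subintervals. This yields the stated $\kappa$.

*Part 3.* Let $\lambda<\lambda'<1$ and $a=\lambda'/T$. Take the two-valued profile that puts mass $a$ on an interval of length $ae^{-\eta/a}$. Its KL divergence is at most $\eta$. The event that some input falls in this interval has baseline probability at most $e^{-T\eta/\lambda'}$. Under the profile, it has probability at least $1-e^{-\lambda'}>2\epsilon$. Apply Theorem 2 and let $\lambda'\downarrow\lambda$ to get the lower bound.

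For $y>0$, the entropy inequality gives $y\,\omega_T(\alpha)\le T\eta+\alpha e^y$. Take $y=\max(1,T\eta/\epsilon)$, $\delta=\epsilon/3$ and $\alpha=\delta e^{-y}$. Then $\omega_T(\alpha)\le2\epsilon-2\delta$, and (3) gives the upper bound.

For the limit, we use a theorem of Łuczak, Mieczkowska and Šileikis (2017). It states that i.i.d. nonnegative variables $\xi_1,\dots,\xi_T$ with mean at most $x\le1/(2T-1)$ satisfy

$$\Pr\Big(\sum_t\xi_t\ge1\Big)\le1-(1-x)^T.$$

Since $\epsilon\le0.19$, we have $\lambda<1/2$. Fix $\lambda'\in(0,\lambda)$ and $\gamma>0$. Split $Y_t=Y_t'+Y_t''$, where $Y_t''=Y_t1\{Y_t>\log T\}$, and put $a=EY_1'$. Then $EY_1''\le\eta-a$. Using $x\log x\ge x-1$, we also have

$$a\ge-\Pr(Y_1>\log T)\ge-(\eta+1)/\log T.$$

Because $E(Y_1')^2\le1+\log^2T$, we have $\sum_tY_t'\le T(a+\gamma)$ with probability tending to one, uniformly in $w$. For large $T$, the nonnegative variables

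$$\xi_t=\frac{Y_t''}{T(\eta/\lambda'-a+\gamma)}$$

have mean at most $\lambda'/T\le1/(2T-1)$. The cited theorem and (8), with $y=T(\eta/\lambda'+2\gamma)$, give

$$\limsup_{T\to\infty}\omega_T\big(e^{-T(\eta/\lambda'+3\gamma)}\big)\le1-e^{-\lambda'}<2\epsilon.$$

Apply (3) with a small fixed $\delta$, and then let $\gamma\downarrow0$ and $\lambda'\uparrow\lambda$. ∎
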